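# Vanishing and factorization of generalized theta functions on seminormal curves

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a complex projective curve and $\mathcal U_X$ a moduli space of semistable parabolic torsion free sheaves on $X$. It carries an ample line bundle $\Theta$, whose sections are the generalized theta functions. To compute them by degenerating the curve, one needs two facts about singular $X$. One is a factorization of $H^0(\mathcal U_X,\Theta)$ in terms of the normalization. The other is a vanishing theorem, which keeps the dimension constant in families.

For an irreducible curve with one node, these questions were treated by Narasimhan and Ramadas [NR] in rank two. In any rank, Sun [Su1] obtained a noncanonical factorization, and $H^1(\mathcal U_X,\Theta)=0$ in genus at least $3$. He extended the factorization to two smooth curves meeting once [Su2]. Kausz [Ka] found a canonical decomposition on the stack of Gieseker bundles of a one-nodal curve. For rank one on nodal curves, see Alexeev [Ax].

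Sun and Zhou [SZ1, SZ2] removed the restriction on the genus. They treated arbitrary ample bundles when $X$ is smooth or consists of two smooth curves meeting once. For irreducible $X$ with one node they proved $H^1(\mathcal U_X,\Theta)=0$, and left the higher groups open (see the introduction of [SZ1]).

We prove vanishing in all positive degrees, for all ample line bundles, on all nodal curves, together with a canonical factorization. The proofs work for every seminormal curve, and the rank may vary from one component to another. We also show that vanishing is false for general reduced curves. The notation is as follows.

(1) $X$ is a reduced projective curve with normalization $\pi:\widetilde X\to X$ and singular set $\Sigma$. Put $D=\pi^{-1}(\Sigma)$ and $D_p=\pi^{-1}(p)$. The curve is *seminormal* if each singularity is formally the union of the coordinate axes in some $\mathbb C^n$. Nodes are the case $n=2$.

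(2) Fix integers $k\ge1$ and $\chi$, and a positive rank on each component. Write $r(x)$ for the rank at $x\in\widetilde X$. Let $I$ be a finite set of smooth points. For $x\in I$ fix integers $\lambda_x=(\lambda_{x,1}\ge\dots\ge\lambda_{x,r(x)})$, with sum $|\lambda_x|$, such that
$$\lambda_{x,1}-\lambda_{x,r(x)}<k,\qquad \sum_{x\in I}|\lambda_x|=k\chi. \tag{$*$}$$
A constant sequence imposes no flag. Such points encode an arbitrary polarization of $X$.

(3) $\mathcal U_X$ is the moduli space of semistable parabolic sheaves with these data, and $\Theta$ is its theta bundle (§1).

(4) Let $\mu=(\mu_h)_{h\in D}$ be a collection of partitions
$$k-1\ge\mu_{h,1}\ge\dots\ge\mu_{h,r(h)}\ge0$$
such that every $a_p=\frac1k\sum_{h\in D_p}|\mu_h|$ is an integer. With $\mathbb S$ denoting Schur functors, put
$$N_\mu=\bigotimes_{p\in\Sigma}\operatorname{Hom}_{\prod GL_{r(h)}}\Big(\bigotimes_{h\in D_p}\mathbb S_{\mu_h}\mathbb C^{r(h)},\ \mathbb S_{(k^{a_p})}\bigoplus_{h\in D_p}\mathbb C^{r(h)}\Big).$$
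Its dimension is a product of Littlewood–Richardson numbers.

(5) $\mathcal U^\mu_{\widetilde X}$ is the moduli space on $\widetilde X$ with weights $\lambda_x$ on $I$, weights $\mu_h$ on $D$, and Euler characteristic $\chi+\sum a_p$. It may be empty. Its theta bundle is $\Theta_\mu$.

**Vanishing theorem.** *Let $X$ be seminormal. Then $\mathcal U_X$ is reduced, and*
$$H^i(\mathcal U_X,L)=0\qquad\text{for all } i>0\text{ and every ample line bundle }L.$$

**Factorization theorem.** *Let $X$ be seminormal. There is a canonical isomorphism*
$$H^0(\mathcal U_X,\Theta)\cong\bigoplus_\mu N_\mu\otimes H^0(\mathcal U^\mu_{\widetilde X},\Theta_\mu).$$

**Nonvanishing theorem.** *There is a connected reduced curve $X$, with fixed ranks and weights, such that $H^1(\mathcal U_X,\Theta)\ne0$ for all large $k$.*

These are Theorems 3.1, 4.1 and 5.1. For nodal curves the nonzero $N_\mu$ are one-dimensional, and for one node we recover the summands of [Su1] (Remark 4.1). In constant rank, theta functions form a vector bundle over any family of nodal curves (Corollary 3.1). The curve of the third theorem is reducible and not planar, and the rank on it is not constant. We do not decide whether vanishing holds for cusps.

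The proof has three steps. In §2 we filter the structure sheaf of the moduli stack. The graded pieces are the direct images of boundary ideals on stacks of generalized parabolic bundles in the sense of Bhosle [Bh]. This develops the filtration by local type used in [NR] and [Su1].

In §3 we show that each piece has no higher cohomology after an ample twist. With the determinant fixed, its module of sections has a finite resolution by graded rings with rational singularities. The input is the idea of Sun and Zhou [SZ1] of adding parabolic points until the moduli space is Fano. We use it through Cox rings, which were studied in this setting by Manon [Ma] and by Moon and Yoo [MY].

In §4 we compute the theta functions in each piece by the Cauchy formula. Definitions are collected in §1, and the example is built in §5.

## §1 Parabolic sheaves and theta bundles on reduced curves

In this section $X$ is any reduced projective curve.

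**Definition 1.1.** A *parabolic sheaf* is a torsion free sheaf $F$ with the given ranks and $\chi(F)=\chi$, together with an increasing filtration of each fibre $F_x$, $x\in I$, such that $\dim \operatorname{gr}_iF_x$ is the multiplicity of $i$ in $\lambda_x$. For a saturated subsheaf $F_1$, with the induced filtrations, put
$$\delta(F_1)=k\chi(F_1)-\sum_{x,i}i\dim\operatorname{gr}_iF_{1,x}.$$
Thus $\delta(F)=0$. We call $F$ *semistable* if $\delta(F_1)\le0$ for all such $F_1$.

Let $\mathfrak M$ be the stack of all parabolic sheaves. Its theta bundle is
$$\Theta(F)=\det R\Gamma(F)^{-k}\otimes\bigotimes_{x,i}(\det\operatorname{gr}_iF_x)^{i}.$$

We need a second description. Near $x\in I$, choose a coordinate $z$ and a frame $(e_l)$ adapted to the filtration, with $e_l$ of weight $\lambda_{x,l}$. For $0\le j<k$, let $F[j]$ agree with $F$ off $I$ and be generated near $x$ by the sections $z^{\lceil(\lambda_{x,l}-j)/k\rceil}e_l$. By $(*)$ this is independent of the choices. Since $\sum_{j}\lceil (i-j)/k\rceil=i$, we have
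$$\delta(F_1)=\sum_j\chi(F_1[j]),\qquad \Theta(F)\cong\bigotimes_j\det R\Gamma(F[j])^{-1}.\tag{1.1}$$

**Theorem 1.1.** *The semistable sheaves form an open substack $\mathfrak M^{ss}$ of finite type. It has a projective GIT quotient $\psi:\mathfrak M^{ss}\to\mathcal U_X$, whose points are the $s$-equivalence classes. The bundle $\Theta$ descends to an ample line bundle on $\mathcal U_X$.*

Without flags this is Simpson's construction [Si]. With flags, see [Su3] for one node, and [Sc] or [Ni, §§5–7] in general, the latter applied to the $k$-th root stack along $I$. The Hilbert polynomial used there is that of $\bigoplus F[j]$. Its constant term is $0$, so the stability condition is the one above. The linearization $\det R\Gamma(\bigoplus F[j](m))$ is affine in $m$. Normalized to have weight zero for the scalars, it becomes a positive rational multiple of $\Theta$. Finally $\Theta$ itself descends, because the scalars on a stable summand $F_1$ of a polystable sheaf act with weight $-\delta(F_1)=0$.

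In particular $\psi$ is a good moduli space [Al]. So $\psi_*\mathcal O=\mathcal O$, the functor $\psi_*$ is exact and preserves coherence, and $\psi$ is universal for maps to schemes.

*Remark 1.1.* In the notation of [Su1], $\lambda_x$ has the entries $\alpha_x+a_{l_x+1}(x)-a_i(x)$ with multiplicities $n_i(x)$, and $\lambda_y=(\ell,\dots,\ell)$.

The Hecke modification at $x$ replaces $F$ by the kernel of its map to the top graded piece of $F_x$, and lowers the top weight by $k$. It does not change the $F[j]$, so it identifies the moduli spaces and their theta bundles. The extreme case $\lambda_{x,1}-\lambda_{x,r(x)}=k$ is also allowed in [Su1]. There the modification makes the stack a Grassmann bundle over one satisfying $(*)$, from which $\Theta$ and semistability are pulled back.

The next lemma is in the spirit of Langton [La].

**Lemma 1.1.** *Let $F,F'$ be families of parabolic sheaves over $\mathbb C[[t]]$ whose generic fibres are identified. If the special fibre $F'_0$ is semistable, then $\Theta(F')\subset\Theta(F)$ as lattices.*

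*Proof.* Scalars act trivially on $\Theta$. After rescaling the identification we may therefore assume $F[j]\subset F'[j]$ for all $j$. By (1.1),
$$\Theta(F)=t^{-e}\,\Theta(F'),\qquad e=\sum_j\chi(F'[j]/F[j]).\tag{1.2}$$
For $n\ge0$, let $F_{n,j}$ be the image of $F'[j]\cap t^{-n}F[j]$ in $F'_0[j]$. The $t$-adic filtration of $F'[j]/F[j]$ has graded pieces $F'_0[j]/F_{n,j}$.

For fixed $n$ the $F_{n,j}$ agree off $I$. Their saturations are therefore the sheaves $F_{(n)}[j]$, for a single saturated $F_{(n)}\subset F_0'$. Hence $e\ge-\sum_n\delta(F_{(n)})\ge0$. ∎

## §2 Local models and a filtration of the structure sheaf

In §§2–4 the curve is seminormal. The ideal of $\Sigma$ is then $\mathfrak m=\pi_*\mathcal O(-D)$. Let $z$ be a function near $\Sigma$ which is a uniformizer on every branch. Near $\Sigma$ we have $\pi_*\mathcal O=z^{-1}\mathfrak m$ and $\mathfrak m^2=z\mathfrak m$.

**Notation 2.1.** For torsion free $F$, let $\widetilde F=\pi^*F/\text{torsion}$. Then
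$$\pi_*\widetilde F(-D)=\mathfrak mF\subset F\subset\pi_*\widetilde F .$$
Let $\mathbf a(F)\in\mathbb N^\Sigma$ record the lengths of $\pi_*\widetilde F/F$. Thus
$$\mathbf a(F)_p=\sum_{h\in D_p}r(h)-\dim F/\mathfrak m_pF,$$
and $\mathbf a$ is lower semicontinuous.

**Notation 2.2.** Let $a\in\mathbb N^\Sigma$ satisfy $v_p:=\sum_{h\in D_p}r(h)-a_p\ge0$ for all $p$. Let $\mathfrak P_a$ be the smooth stack of parabolic bundles $E$ on $\widetilde X$, with flags on $I$ and $\chi(E)=\chi+\sum a_p$, together with exact sequences
$$0\to V_p\to\bigoplus_{h\in D_p}E_h\to Q_p\to0,\qquad\dim Q_p=a_p.$$
Define $\phi_a:\mathfrak P_a\to\mathfrak M$ by $\phi_a(E,Q)=\ker(\pi_*E\to\bigoplus Q_p)$, and put $\mathfrak P_a^{ss}=\phi_a^{-1}(\mathfrak M^{ss})$.

Let $\partial_h$ be the locus where $V_{\pi(h)}\to E_h$ is not surjective. Let $\mathcal I_\partial$ be the radical ideal of $\partial=\bigcup\partial_h$.

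**Lemma 2.1.** (1) *We have $\mathbf a\circ\phi_a\le a$ componentwise, with equality exactly off $\partial$. Every $F$ with $\mathbf a(F)=a$ is in the image of $\phi_a$.*

(2) *Let $F$ be a family over $T$. Then $\mathfrak P_a\times_{\mathfrak M}T$ is the closed subscheme of the Grassmannian of quotients $F/\mathfrak mF\to V$, of ranks $v_p$, on which $K=\ker(F\to V)$ satisfies $\mathfrak mK\subset zK$ near $\Sigma$. In particular $\phi_a$ is projective, and this fibre product depends only on $F/\mathfrak m^2F$.*

*Proof.* (1) If $F=\phi_a(E,Q)$, then $\widetilde F$ consists of the sections of $E$ whose value at each $h$ lies in the image of $V_{\pi(h)}$. This gives the first assertion. For the second take $E=\widetilde F$.

(2) The sheaf $K$ is flat over $T$ with torsion free fibres. So the part of $K/zK$ along $\Sigma$ is locally free over $T$ and commutes with base change, and the condition is closed. It says that $K$ is a $\pi_*\mathcal O$-module, that is, $K=\pi_*E(-D)$ for a family of bundles $E$. Then $F\subset z^{-1}K=\pi_*E$. This inclusion stays injective on fibres, so its cokernel $Q$ is flat.

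The inverse construction is $V=F/\pi_*E(-D)$. The last assertion holds because $zK\supset\mathfrak m^2F$. ∎

We now describe $\mathfrak M$ locally. Put $W_h=\mathbb C^{r(h)}$. For $p\in\Sigma$ let $W=\bigoplus_{h\in D_p}W_h$, with projectors $\epsilon_h$. Define the scheme
$$Z_p=\{\beta\in\operatorname{End}W:\ \epsilon_h\beta\epsilon_h=0,\ \ \beta\epsilon_h\beta=0\ \text{ for all }h\in D_p\},$$
and let $Z=\prod_pZ_p$.

For a node, $Z_p$ is the variety of circular complexes of [Se], [Fa] and [St]. In general it is a scheme of representations of an algebra with radical square zero. The components of such schemes were studied by Kinser and Lőrincz [KL].

Write $\hat{\mathcal O}_{X,p}=\mathbb C[[u_h]]/(u_hu_j)_{h\ne j}$, with $z=\sum u_h$. For $\beta\in Z_p$ we have $\beta^2=0$, and the operators
$$u_h=z\,(1+\beta/z)\,\epsilon_h\,(1+\beta/z)^{-1}=z\epsilon_h+[\beta,\epsilon_h]\tag{2.1}$$
make $W[[z]]$ an $\hat{\mathcal O}_{X,p}$-module.

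**Lemma 2.2.** *Let $\mathbf a(F)=0$. The completed local ring of a smooth atlas of $\mathfrak M$ at a point over $F$ is a power series ring over $\hat{\mathcal O}_{Z,0}$. The identification can be chosen so that the universal sheaf modulo $\mathfrak m^2$ is given by (2.1).*

*Proof.* The completed stalk $\hat F_p$ is the module (2.1) with $\beta=0$. The map from deformations of $F$ to deformations of these stalks is formally smooth. Indeed flags always lift, and on a curve the local-to-global spectral sequence shows that the map is surjective on $\operatorname{Ext}^1$ and injective on $\operatorname{Ext}^2$.

It remains to show that (2.1) is a miniversal deformation of $\hat F_p$. A first order change of basis does not alter the constant terms $[\beta,\epsilon_h]$, which determine $\beta$. So the tangent map is injective, and we need only prove formal smoothness.

Let $\Lambda\to\Lambda/\mathfrak n$ be a small extension of Artin local algebras. A flat deformation over $\Lambda$ is given by operators $u_h$ on $W\otimes\Lambda[[z]]$, and the $e_h=u_h/z$ are orthogonal idempotents with sum $1$. Suppose that modulo $\mathfrak n$ they come from a point of $Z_p$. Lift that point to a matrix $\beta$ with zero diagonal blocks.

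Two such systems of idempotents which agree modulo $\mathfrak n$ differ by a derivation of the semisimple algebra $\bigoplus\mathbb C\epsilon_h$, which is inner. Thus
$$e_h=(1+\beta/z)\epsilon_h(1+\beta/z)^{-1}+[y,\epsilon_h],$$
where $y\in\mathfrak n\otimes\operatorname{End}W((z))$ has zero diagonal blocks. A change of basis congruent to $1$ modulo $\mathfrak n$ removes the regular part of $y$. Changing the lift $\beta$ removes its term in $z^{-1}$.

The entries of $\beta\epsilon_h\beta$ and $\beta^2$ lie in $\mathfrak n$, so the cubic terms in the expansion vanish. Since $e_h$ has at most a simple pole, we get
$$z^{-2}(\epsilon_h\beta^2-\beta\epsilon_h\beta)+[y,\epsilon_h]=0.$$
Multiplying on both sides by $1-\epsilon_h$ gives $\beta\epsilon_h\beta=0$ for every $h$. Hence $\beta\in Z_p(\Lambda)$, $\beta^2=0$ and $y=0$. ∎

Write $j\sim h$ if $j\ne h$ and $\pi(j)=\pi(h)$. Any subspaces $S_h\subset W_h$, $h\in D$, determine a linear subspace
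$$Y_S=\bigoplus_{h\in D}\operatorname{Hom}\Big(\bigoplus_{j\sim h}W_j/S_j,\ S_h\Big)\subset Z .$$

**Lemma 2.3.** *The scheme $Z$ is reduced.*

*Proof.* We use the classical description of traceless tensors [Ko, Theorem 1.1]. In $W_h^{\otimes m}\otimes W_h^{*\otimes m'}$, consider the common kernel of all contractions. The highest weights occurring in it have positive part of size $m$ and negative part of size $m'$. A vector of such a weight lies in $S_h^{\otimes m}\otimes(S_h^\perp)^{\otimes m'}$ for a coordinate subspace $S_h$. So the kernel is spanned by these spaces, as $S_h$ runs over all subspaces.

Now $Z$ lies in $Y=\bigoplus_{j\sim h}W_h\otimes W_j^*$. Let $\tau\in Y^{\otimes n}$ be a symmetric tensor orthogonal to the degree $n$ part of the ideal of $Z$. The equations say that each component of $\tau$ is killed by contracting a $W_h$ in one factor with a $W_h^*$ in another. No single factor contains both, so these are all the contractions. Hence $\tau\in\sum_SY_S^{\otimes n}$.

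A form of degree $n$ vanishing on every $Y_S$ is therefore orthogonal to all such $\tau$, and so belongs to the ideal. ∎

For $s=(s_h)$, let $Z_s$ be the vector bundle over $\prod_h\operatorname{Gr}(s_h,W_h)$ with fibres $Y_S$. Let $\mathfrak q_s$ be the product, over $h\in D$, of the ideals of $s_h\times s_h$ minors of $\epsilon_h\beta$ in $\mathbb C[Z]$. The following argument is a form of Kempf's method [Ke].

**Lemma 2.4.** *Every regular function on $Z_s$ which vanishes wherever some $\epsilon_h\beta$ has rank less than $s_h$ is the pullback of an element of $\mathfrak q_s$.*

*Proof.* Write $Z_s=G\times^PY_S$, with $G=\prod GL(W_h)$. The unipotent radical $U_P$ of $P$ acts trivially on $Y_S$.

The image $\mathfrak q'$ of $\mathfrak q_s$ in $\mathbb C[Y_S]$ is a product of generic determinantal ideals in disjoint sets of variables. So it is their intersection, and it is the radical ideal of the locus in question. The functions in the statement thus form $\operatorname{Ind}_P^G\mathfrak q'$.

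The surjection $\mathfrak q_s\to\mathfrak q'$ factors through the coinvariants $(\mathfrak q_s)_{U_P}$. Since $P/U_P$ is reductive, it makes $\mathfrak q'$ a direct summand of them. By the Borel–Weil theorem, $N\to\operatorname{Ind}_P^G(N_{U_P})$ is bijective for every rational $G$-module $N$. Hence $\mathfrak q_s\to\operatorname{Ind}_P^G\mathfrak q'$ is onto. ∎

**Notation 2.3.** Number the indices of Notation 2.2 as $a^1,\dots,a^N$, in any order that refines the componentwise order. Let $\mathcal I_j\subset\mathcal O_{\mathfrak M}$ be the radical ideal of the closed set $\mathfrak W_j$ on which $\mathbf a\in\{a^1,\dots,a^j\}$. Thus $\mathcal I_0=\mathcal O$.

**Theorem 2.1.** *The stack $\mathfrak M$ is reduced, so $\mathcal I_N=0$. For $a=a^j$, pullback induces an isomorphism*
$$\mathcal I_{j-1}/\mathcal I_j\cong\phi_{a*}\mathcal I_\partial .$$

*Proof.* By Lemma 2.1(1), pullback maps $\mathcal I_{j-1}$ to $\phi_{a*}\mathcal I_\partial$ with kernel $\mathcal I_j$. The support of the cokernel and the nonreduced locus of $\mathfrak M$ are closed. They are stable under tensoring with line bundles that are trivial on $\widetilde X$.

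Any nonempty closed set with this property contains a point with $\mathbf a=0$. Indeed, write one of its points as $\phi_b(E,Q)$. Scaling the $E_h$ by $(\mathbb C^*)^D$ tensors the sheaf with such line bundles. The orbit closure of $Q$ contains a fixed point. There each $V_p$ is a sum of subspaces of the $E_h$, so the sheaf is a $\pi_*\mathcal O$-module.

It therefore suffices to work at the points of Lemma 2.2. Regular morphisms preserve reducedness and radical ideals, and direct images commute with flat base change. By Lemma 2.1(2) we may thus replace $\mathfrak M$ by $Z$. Reducedness is then Lemma 2.3.

The fibre at $p$ of the module (2.1) is $W/\bigoplus_h\operatorname{im}(\epsilon_h\beta)$. Hence
$$\mathbf a_p=\sum_{h\in D_p}\operatorname{rk}\epsilon_h\beta.$$
A quotient $V_p=W/S$ of this fibre has $\dim S=a_p$ and $K=S+zW[[z]]$. The condition $u_hK\subset zK$ says that $\epsilon_hS\subset S$ and $[\beta,\epsilon_h]S=0$. So $S=\bigoplus S_h$ and $\beta W\subset S\subset\ker\beta$. This computation is valid over any base. Thus $\phi_a$ becomes
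$$\coprod_sZ_s\longrightarrow Z,\qquad \sum_{h\in D_p}s_h=a_p,$$
and $\partial$ becomes the locus of Lemma 2.4.

An element of $\mathfrak q_s$ vanishes at $\beta$ unless $\operatorname{rk}\epsilon_h\beta\ge s_h$ for all $h$. So it lies in $\mathcal I_{j-1}$ and pulls back to zero on the other components $Z_{s'}$. Lemma 2.4 now gives surjectivity. ∎

*Remark 2.1.* We filter on the stack because $\mathbf a$ is not additive in exact sequences, contrary to [Su1, Lemma 2.6]; compare [Su2, Lemma 1.3]. Over the complete local ring of a node there is an exact sequence $0\to\mathfrak m\to\mathcal O^2\to\mathfrak m\to0$.

## §3 Cox rings and the vanishing theorem

We use the following results, for algebras over $\mathbb C$.

(a) If a reductive group acts on a finitely generated algebra with rational singularities, then the invariant ring has rational singularities [Bo].

(b) Let a connected reductive group, with maximal unipotent subgroup $U$, act rationally on a domain $R$. If $R^U$ is finitely generated with rational singularities, then so is $R$ ([Po]; see [Ti, Theorem D.5]).

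(c) The Cox ring of a Fano variety $M$ with canonical singularities is finitely generated and has rational singularities ([BCHM], [GOST], [Br]). The same follows for the ring of sections attached to any homomorphism from a lattice $\Lambda$ to $\operatorname{Cl}M$. That ring consists of the invariants of $\operatorname{Hom}(\operatorname{Cl}M,\mathbb G_m)$ in $\operatorname{Cox}(M)\otimes\mathbb C[\Lambda]$, so (a) applies.

(d) Let $A=\bigoplus_{m\ge0}A_m$ be finitely generated with rational singularities and $A_0=\mathbb C$. Then $H^i_{A_+}(A)_m=0$ for all $i$ and all $m>0$ ([Fl], [Wa]).

(e) Generic determinantal varieties have rational singularities [Ke].

Fix a line bundle $\xi$ on $\widetilde X$. Choose a finite set $I'\supset I\cup D$ with at least six points on each component. Consider the smooth irreducible stack of bundles whose determinant has class $\xi$ in $\operatorname{Pic}\widetilde X$, with full flags on $I'$.

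Take a component of genus $g$, carrying $n$ of the points, on which the bundles have rank $r$ and degree $d$. On it we use the auxiliary level $2r$ and the weights $(r-1,r-3,\dots,1-r)$, adding a constant at one point so that $(*)$ holds.

Consider subbundles $E_1$ of rank $r_1$ and degree $d_1$ whose position at each $x$ is a Schubert condition of codimension $c_x$. Put $r_2=r-r_1$. Counting extensions by Riemann–Roch, as in [Su1, Proposition 5.1], the flagged bundles having such a subbundle lie in codimension at least
$$r_1r_2(g-1)+rd_1-r_1d+\sum_xc_x=r_1r_2\Big(g-1+\frac n2\Big)+\frac{\delta(E_1)}2 .$$
The equality holds because the weights induced at $x$ have sum $r_1r_2-2c_x$. So the locus of bundles that are stable on every component has complement of codimension at least $2$.

Let $M$ be the product, over the components, of these moduli spaces with fixed determinant. Its stable locus $M^s$ also has complement of codimension at least $2$. It has rational singularities by (a). Its anticanonical sheaf is the ample theta bundle, by [Su1, Proposition 2.2]. So $M$ is a Gorenstein canonical Fano variety, as observed in [SZ1, Proposition 3.6].

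Let $\mathfrak B$ be an open substack of finite type of the stack of bundles with determinant $\xi$, containing all bundles that underlie stable points. Let $\mathfrak F\to\mathfrak B$ be the bundle of frames at the points of $I'$. Its group is $G=\prod_{x\in I'}GL_{r(x)}$.

**Proposition 3.1.** *For any line bundles $N_0,\dots,N_n$ on $\mathfrak B$, the ring*
$$R=\bigoplus_{m\in\mathbb Z^{n+1}}H^0(\mathfrak F,N_0^{m_0}\otimes\dots\otimes N_n^{m_n})$$
*is a finitely generated domain with rational singularities.*

*Proof.* It is a domain because $\mathfrak F$ is integral. The ring $R^U$ is the ring of sections, on the stack of full flags over $\mathfrak B$, of the lattice of line bundles generated by the $N_i$ and the characters of the maximal torus of $G$.

By the codimension bound we may restrict to the stable locus. This is a gerbe over $M^s$, banded by the scalars on the components. Line bundles of nonzero weight have no sections. The others descend to $M^s$ and define classes in $\operatorname{Cl}M$. Now apply (c) and (b). ∎

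Let $\mathfrak P$ be a connected component of $\mathfrak P_a$ with $\mathfrak P^{ss}\neq\emptyset$. It is obtained by fixing the multidegree of $E$. By Lemma 2.1(2) there are finitely many such components, and $(\psi\phi_a)_*\mathcal O_{\mathfrak P^{ss}}$ is coherent. Its relative spectrum $\mathcal P$ is a normal projective variety, finite over $\mathcal U_X$. Write
$$f:\mathfrak P^{ss}\to\mathcal P,\qquad \mathcal K=f_*\mathcal I_\partial\subset f_*\mathcal O=\mathcal O_{\mathcal P}.$$

Let $J_X$ and $J$ be the groups of line bundles of multidegree zero on $X$ and $\widetilde X$. Since $X$ is seminormal, $J_X$ is an extension of $J$ by a torus $T$. Tensor product gives an action of $J_X$ on $\mathcal P$ which preserves $\mathcal K$.

**Lemma 3.1.** *The determinant of $E$ defines a morphism $\mathcal P\to\operatorname{Pic}\widetilde X$. Its fibre $\mathcal P_\xi$ over a point of the image is a normal variety. The map $f_\xi:\mathfrak P_\xi^{ss}\to\mathcal P_\xi$ satisfies $f_{\xi*}\mathcal O=\mathcal O$ and $f_{\xi*}\mathcal I_\partial=\mathcal K|_{\mathcal P_\xi}$.*

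*Proof.* On the fibre of $\phi_a$ over $F$ we have $\widetilde F\subset E\subset\widetilde F(D)$. So $\det E$ takes finitely many values there, and is constant on connected components. It therefore factors through the Stein factorization of $\mathfrak P^{ss}\to\mathfrak M^{ss}$. That stack is finite over $\mathfrak M^{ss}$ and has $\mathcal P$ as its good moduli space, so the determinant factors through $\mathcal P$.

The map $N\mapsto\xi\otimes\pi^*N^{r}$ from $J_X$ to the component of $\xi$ is smooth and surjective. After this base change, the action identifies $f$ with $\mathrm{id}_{J_X}\times f_\xi$, compatibly with $\partial$. The remaining assertions follow by flat base change, since $\mathfrak P^{ss}_\xi$ is smooth and irreducible. ∎

**Proposition 3.2.** *For $L$ ample on $\mathcal P_\xi$ and $i>0$,*
$$H^i(\mathcal P_\xi,L\otimes\mathcal K)=0 .$$
*Moreover $H^1(\mathcal P_\xi,\mathcal O)=0$.*

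*Proof.* Choose $\mathfrak B$ to contain the image of $\mathfrak P^{ss}_\xi$. Once $E$ is framed, $V_p$ is described by maps $\mathbb C^{v_p}\to\mathbb C^{r(h)}$ for $h\in D_p$. The flag at $x\in I$ is described by a chain of maps ending in $\mathbb C^{r(x)}$. Let $\mathbb A$ be the vector space of all these maps, with no injectivity required. Let $G'$ be the product of the general linear groups of their sources. Then $\mathfrak P^{ss}_\xi$ is open in the smooth stack
$$\mathfrak Y=[(\mathfrak F\times\mathbb A)/(G\times G')].$$
This is a vector bundle over $\mathfrak B\times BG'$. So each line bundle on it is a line bundle from $\mathfrak B$ twisted by a character of $G'$.

Let $\Delta_1,\dots,\Delta_n$ be the divisorial components of $\mathfrak Y\smallsetminus\mathfrak P^{ss}_\xi$. Put $L_i=\mathcal O(\Delta_i)$, and extend $f_\xi^*L$ to a line bundle $L_0$ on $\mathfrak Y$. Write $L_i$ as $N_i$ twisted by a character. Form the ring $R$ of Proposition 3.1, and let $G'$ act on its graded pieces through these characters. The canonical section of $\mathcal O(\sum\Delta_i)$ is a homogeneous invariant element $\sigma\in R\otimes\mathbb C[\mathbb A]$.

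For an equivariant $\mathbb C[\mathbb A]$-module $N$, define
$$\Phi(N)=\bigoplus_{m\ge0}\Big((R\otimes N)[\sigma^{-1}]\Big)^{G\times G'}_{(m,0,\dots,0)} .$$
This functor is exact. Equivalently, $\Phi(N)$ is the module of invariants of the reductive group $G\times G'\times\mathbb G_m^{n+1}$ in $(R\otimes N)[\sigma^{-1},t]$, where $t$ has degree $(-1,0,\dots,0)$. Since sections extend across codimension two,
$$A:=\Phi(\mathbb C[\mathbb A])=\bigoplus_{m\ge0}H^0(\mathcal P_\xi,L^m).$$

Let $\mathfrak p_h\subset\mathbb C[\mathbb A]$ be the prime ideal of $r(h)\times r(h)$ minors of the map $\mathbb C^{v_{\pi(h)}}\to\mathbb C^{r(h)}$. Let $D'$ be the set of $h\in D$ for which $\partial_h$ meets $\mathfrak P^{ss}_\xi$. For $h\in D'$ this intersection is dense in the integral substack of $\mathfrak Y$ defined by $\mathfrak p_h$. Therefore
$$K:=\Phi\Big(\bigcap_{h\in D'}\mathfrak p_h\Big)=\bigoplus_{m\ge0}H^0(\mathcal P_\xi,L^m\otimes\mathcal K).$$

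For $S\subset D'$ put $A_S=\Phi\big(\mathbb C[\mathbb A]/\sum_{h\in S}\mathfrak p_h\big)$. The $\mathfrak p_h$ involve disjoint sets of variables. Tensoring the corresponding quotient maps over $\mathbb C$, as two-term complexes, and applying $\Phi$ gives an exact sequence of graded $A$-modules
$$0\to K\to A\to\bigoplus_{|S|=1}A_S\to\bigoplus_{|S|=2}A_S\to\dots\to A_{D'}\to0 .\tag{3.1}$$

Each $A_S$ is a graded quotient of $A$. If it is not zero, it has rational singularities by Proposition 3.1, (e) and (a). By (d), all its local cohomology vanishes in degree $1$. By (3.1) the same holds for $K$. Hence, for $i>0$,
$$H^i(\mathcal P_\xi,L\otimes\mathcal K)=H^{i+1}_{A_+}(K)_1=0.$$

Finally, the total space of $L^{-1}$ over $\mathcal P_\xi$ is normal and maps properly and birationally to $\operatorname{Spec}A$. Its $H^1(\mathcal O)$ injects into that of a resolution, which is zero because $A$ has rational singularities. The group $H^1(\mathcal P_\xi,\mathcal O)$ is a direct summand of it. ∎

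**Proposition 3.3.** *For $L$ ample on $\mathcal P$ and $i>0$, we have $H^i(\mathcal P,L\otimes\mathcal K)=0$.*

*Proof.* Pull $\mathcal P$ back along the finite étale map $N\mapsto\xi\otimes N^r$ from $J$ to the component of $\xi$. By the trace map, it suffices to prove the vanishing on the resulting cover
$$q:\mathcal P'=J_X\times^T\mathcal P_\xi\longrightarrow J .$$
As $\mathcal P_\xi$ is normal, $L|_{\mathcal P_\xi}$ has a $T$-linearization, which induces a line bundle $L'$ on $\mathcal P'$. The bundles $L$ and $L'$ agree on one fibre of the locally trivial fibration $q$, and $H^1(\mathcal P_\xi,\mathcal O)=0$. Hence $L=L'\otimes q^*L_J$ for a line bundle $L_J$ on $J$.

Each character of $T$ gives a line bundle on $J$. It lies in $\operatorname{Pic}^0J$, because it comes from an extension of algebraic groups. A $T$-fixed point of the projective variety $\mathcal P_\xi$ gives a section of $q$, along which $L$ is $L_J$ twisted by such a bundle. So $L_J$ is ample.

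By Proposition 3.2, $R^iq_*(L\otimes\mathcal K)=0$ for $i>0$. Decomposing $H^0(\mathcal P_\xi,L\otimes\mathcal K)$ into characters shows that $q_*(L\otimes\mathcal K)$ is a direct sum of twists of $L_J$ by elements of $\operatorname{Pic}^0J$. These are ample line bundles on an abelian variety, so they have no higher cohomology. ∎

**Theorem 3.1.** *Let $X$ be seminormal. Then $\mathcal U_X$ is reduced. For every ample line bundle $L$ on $\mathcal U_X$, every $j$ and every $i>0$,*
$$H^i(\mathcal U_X,L\otimes\psi_*\mathcal I_j)=0 .$$
*In particular $H^i(\mathcal U_X,L)=0$.*

*Proof.* Reducedness follows from Theorem 2.1. By the same theorem and the exactness of $\psi_*$, the sheaf $\psi_*\mathcal I_j$ is a finite iterated extension of direct images of the sheaves $\mathcal K$ under the finite maps $\mathcal P\to\mathcal U_X$. The pullback of $L$ to each $\mathcal P$ is ample. Apply Proposition 3.3. ∎

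Since $\psi_*\mathcal I_j$ is the ideal of $\psi(\mathfrak W_j\cap\mathfrak M^{ss})$, the bundle $L$ has no higher cohomology on these subvarieties either, and its sections on them extend to $\mathcal U_X$.

**Corollary 3.1.** *Take a flat projective family of pointed connected nodal curves over a complex variety $S$, and data of constant rank. Let $q:\mathcal U\to S$ be the relative moduli space and $L$ a relatively ample line bundle. Then $R^iq_*L=0$ for $i>0$, and $q_*L$ is locally free and commutes with base change.*

*Proof.* Near a node $uv=\tau$, the relative stack has the local model $\beta_{12}\beta_{21}=\beta_{21}\beta_{12}=\tau$, which is flat over the base [Fa]. In characteristic zero, invariants are a direct summand and commute with base change. So $q$ is flat with fibres $\mathcal U_X$. Apply Theorem 3.1 and the base change theorem. ∎

This applies to Pandharipande's compactification [Pa] over the stack $\overline{\mathcal M}_g$. It also shows that, for a connected nodal curve and constant rank, $\dim H^0(\mathcal U_X,\Theta)$ is the Verlinde number of a smoothing.

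## §4 Extension of sections and the factorization theorem

We write $\Theta$ also for $\phi_a^*\Theta$. From the definition of $\phi_a$,
$$\phi_a^*\Theta=\det R\Gamma(E)^{-k}\otimes\bigotimes_{x,i}(\det\operatorname{gr}_iE_x)^i\otimes\bigotimes_p(\det Q_p)^k.\tag{4.1}$$

**Lemma 4.1.** *Every section of $\Theta$ on $\mathfrak P_a$ vanishes outside $\mathfrak P_a^{ss}$. The restriction $H^0(\mathfrak P_a,\Theta)\to H^0(\mathfrak P^{ss}_a,\Theta)$ is bijective. Consequently the same restriction is bijective for $\Theta\otimes\mathcal I_\partial$.*

*Proof.* Put $O=\mathbb C[[t]]$. Suppose $F=\phi_a(E,Q)$ has a saturated subsheaf $F_1$ with $\delta(F_1)>0$. Let $E_1\subset E$ be the subbundle with the same generic fibres, and $Q_1\subset Q$ its image. The pair
$$(E_1\otimes O+tE\otimes O,\ \ Q_1\otimes O+tQ\otimes O),$$
with the induced flags, is an $O$-point of $\mathfrak P_a$. It is generically isomorphic to the constant one. Its image in $\mathfrak M$ is $F^+=F_1\otimes O+tF\otimes O$.

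Formula (1.2), which does not use semistability, gives $\Theta(F^+)=t^{\delta(F_1)}\,\Theta(F)\otimes O$. The value of a global section at $(E,Q)$ is a constant lying in this lattice, so it is zero. This proves the first assertion and the injectivity.

Now let $s$ be a section on $\mathfrak P^{ss}_a$. Extend it by zero on the components without semistable points. On the others, by smoothness, it suffices to show that $s$ has no pole along any $O$-point of $\mathfrak P_a$ whose generic point is semistable.

Let $F$ be the corresponding family of sheaves. Since $\mathcal U_X$ is a projective GIT quotient, after a finite extension of $O$ the generic fibre has a semistable model $F'$. As $\phi_a$ is proper, $F'$ lifts to an $O$-point of $\mathfrak P_a^{ss}$ with the given generic point. So the value of $s$ lies in $\Theta(F')$, which is contained in $\Theta(F)$ by Lemma 1.1. ∎

**Lemma 4.2.** *On the Grassmannian of $a_p$-dimensional quotients $Q$ of $\bigoplus_{h\in D_p}E_h$, the sections of $(\det Q)^k$ form $\mathbb S_{(k^{a_p})}(\bigoplus E_h)$. Those which vanish on $\partial_h$ form the sum of the isotypic components of type $\bigotimes_j\mathbb S_{\mu_j}E_j$ with $\mu_{h,1}<k$.*

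*Proof.* The first assertion is the Borel–Weil theorem. The second is clear if $a_p=0$, so let $a_p>0$. Let $V$ have dimension $v_p$. The sections are the semi-invariant polynomial functions on $\bigoplus_j\operatorname{Hom}(V,E_j)$, namely
$$\Big((\det V)^{-k}\otimes\bigotimes_j(\det E_j)^k\otimes\operatorname{Sym}(V\otimes E_j^*)\Big)^{GL(V)} .$$
A section vanishes on $\partial_h$ exactly when it lies in the prime ideal of $r(h)\times r(h)$ minors of $V\to E_h$.

In the Cauchy decomposition $\operatorname{Sym}(V\otimes E_h^*)=\bigoplus_\nu\mathbb S_\nu V\otimes\mathbb S_\nu E_h^*$, this ideal is the sum of the terms with $\nu_{r(h)}\ge1$. Finally $(\det E_h)^k\otimes\mathbb S_\nu E_h^*=\mathbb S_{\mu_h}E_h$, where $\mu_{h,1}=k-\nu_{r(h)}$. ∎

**Theorem 4.1.** *For seminormal $X$ there is a canonical isomorphism*
$$H^0(\mathcal U_X,\Theta)\cong\bigoplus_\mu N_\mu\otimes H^0(\mathcal U^\mu_{\widetilde X},\Theta_\mu).$$

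*Proof.* Push (4.1) forward along the Grassmann bundle $(E,Q)\mapsto E$. By Lemma 4.2, the direct image of $\Theta\otimes\mathcal I_\partial$ is a sum of isotypic components of the direct image of $\Theta$. This gives a canonical projection
$$\operatorname{pr}_a:H^0(\mathfrak P_a,\Theta)\to H^0(\mathfrak P_a,\Theta\otimes\mathcal I_\partial).$$

By Borel–Weil, $\mathbb S_{\mu_h}E_h$ is the direct image of $\bigotimes_i(\det\operatorname{gr}_iE_h)^i$ from the bundle of flags of type $\mu_h$. So the component indexed by $\mu$ contributes $N_\mu$ tensored with the sections of $\Theta_\mu$ on the stack of all parabolic bundles of that type on $\widetilde X$. Lemma 4.1, applied to the smooth curve $\widetilde X$, identifies these sections with $H^0(\mathcal U^\mu_{\widetilde X},\Theta_\mu)$. Hence
$$H^0(\mathfrak P_a,\Theta\otimes\mathcal I_\partial)=\bigoplus_{\mu:\ \sum_{h\in D_p}|\mu_h|=ka_p}N_\mu\otimes H^0(\mathcal U^\mu_{\widetilde X},\Theta_\mu).\tag{4.2}$$

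For $s\in H^0(\mathcal U_X,\Theta)$, extend $\phi_a^*s$ to $\mathfrak P_a$ by Lemma 4.1, and consider the map
$$s\longmapsto(\operatorname{pr}_a\phi_a^*s)_a\in\bigoplus_aH^0(\mathfrak P_a,\Theta\otimes\mathcal I_\partial).\tag{4.3}$$
Filter its source by $\Gamma_j=H^0(\mathcal U_X,\Theta\otimes\psi_*\mathcal I_j)$. On $\Gamma_{j-1}$ the components of (4.3) indexed by $a^1,\dots,a^{j-1}$ vanish. By Theorem 2.1, Theorem 3.1 and Lemma 4.1, the component indexed by $a^j$ induces an isomorphism
$$\Gamma_{j-1}/\Gamma_j\cong H^0(\mathfrak P_{a^j},\Theta\otimes\mathcal I_\partial).$$
So (4.3) is bijective, and (4.2) finishes the proof. ∎

*Remark 4.1.* Let $p$ be a node with branches $x_1,x_2$, and put $\nu=\mu_{x_1}$ and $a=a_p$. The multiplicity at $p$ is $1$ if $\nu$ has at most $a$ nonzero parts and
$$\mu_{x_2}=(k-\nu_a,\dots,k-\nu_1,0,\dots,0).$$
Otherwise it is $0$. As all parts are less than $k$, the number $a$ is exactly the number of nonzero parts of $\nu$. So a node contributes one summand for each partition with at most $\min(r(x_1),r(x_2))$ parts, all less than $k$.

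If both ranks are $r$, an inverse Hecke modification at $x_2$ changes $\mu_{x_2}$ to $(k-\nu_r,\dots,k-\nu_1)$, and $\chi+a$ to $\chi+r$. For a curve with one node these are the summands of [Su1] and [Su2].

## §5 A reduced curve on which vanishing fails

We construct a morphism between two moduli spaces with a one-dimensional fibre. On the normalization of this fibre, $\Theta$ will be the canonical bundle.

Let $B\subset\mathbb P^4\times\mathbb P^3$ be a smooth curve cut out by six forms of bidegree $(1,1)$. Then $\omega_B=\mathcal O_B(1,2)$. Let $U,U'$ be the spaces of linear forms on the two factors. For $1\le j\le6$ the bundle $\mathcal O(-j,1-j)$ has no cohomology below degree $7$. So the Koszul complex gives $H^0(B,\mathcal O(0,1))=U'$.

Let $\Pi$ be the image of $U\otimes U'$ in $H^0(B,\mathcal O(1,1))$. The tensors of rank one in $\Pi^*\subset\operatorname{Hom}(U,U'^*)$ form the cone over $B$.

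Choose a finite set $\Gamma\subset B$ of more than $\deg\mathcal O_B(2,1)$ points, with distinct images in $\mathbb P^4$. Trivialize $\mathcal O(1,0)$ and $\mathcal O(0,1)$ on $\Gamma$. Then $U$ maps to the algebra $\Lambda=\mathbb C^\Gamma$, and $U'$ and $\Pi$ embed in it. We claim that
$$\{\varphi\in\Lambda:\ U\varphi\subset\Pi\}=U'.\tag{5.1}$$
Indeed, suppose $u\varphi=s_u\in\Pi$ for all $u\in U$. Then $u_1s_{u_2}-u_2s_{u_1}$ vanishes on $\Gamma$, hence on $B$. So the quotients $s_u/u$ glue to a section of $\mathcal O_B(0,1)$ extending $\varphi$.

Give $\Lambda$ its standard bilinear form. Let $C$ be the integral curve obtained from $\mathbb P^1$ by gluing $|\Gamma|$ points to one point $p$, with
$$\hat{\mathcal O}_{C,p}=\mathbb C+Uz+z^2\Lambda[[z]] .$$
Let $M$ be a torsion free sheaf of rank one on $C$ with $\chi(M)=0$ and $\hat M_p=\Pi^\perp+z\Lambda[[z]]$. Write $\mathfrak m$ for the ideal of $p$. By (5.1), $(U\Pi^\perp)^\perp=U'$. Hence
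$$M/\mathfrak mM=\Pi^\perp\oplus U'^* .$$
Call its dimension $q$.

**Lemma 5.1.** *Let $M'\supset M$ be torsion free, with $M'/M$ of length one at $p$. Then $\dim M'/\mathfrak mM'\le q$. The sheaves for which equality holds form a family $(M_b)_{b\in B}$. As line bundles on $B$,*
$$M_b/M=\mathcal O(-1,-1),\qquad \mathfrak mM_b/\mathfrak mM=\mathcal O(0,-1).$$

*Proof.* Write $M'=M+\mathbb C\eta$ with $\mathfrak m\eta\subset M$. We may take $\eta=\eta_{-1}z^{-1}+\eta_0$, with $U\eta_{-1}\subset\Pi^\perp$. Then $\dim M'/\mathfrak mM'=q+1-\rho$, where $\rho$ is the dimension of the image of $\mathfrak m\eta$ in $M/\mathfrak mM$.

Suppose $\eta_{-1}\ne0$. Since $\Pi$ has no base point, the support of $\eta_{-1}$ has at least two points. They are separated by $U$, so $\rho\ge2$.

Suppose $\eta_{-1}=0$. Then $\eta$ is a nonzero element of $\Lambda/\Pi^\perp=\Pi^*$, and the image of $\mathfrak m\eta$ is the image of $\eta:U\to U'^*$. So $\rho\ge1$, with equality exactly on the cone over $B$. The two line bundles are $\mathbb C\eta$ and $\operatorname{im}\eta$. ∎

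Let $X=C\cup\ell_1\cup\ell_2$, where two projective lines are attached at $p$ so that the ideal of $p$ is the direct sum of its ideals on the three components. Take $\chi=0$ and the ranks $(1,q,1)$. At one smooth point of each component, take the constant weights $2-q$, $1$ and $-2$ respectively. Condition $(*)$ holds for every $k$.

**Theorem 5.1.** *For these data, $H^1(\mathcal U_X,\Theta)\ne0$ for all large $k$.*

*Proof.* Let $\mathcal A$ be the abelian category of torsion free sheaves with $\chi=0$ and no subsheaf of positive $\chi$. The sheaves $M$ and $A_i=\mathcal O_{\ell_i}(-1)$ are simple objects. An object all of whose factors are $A_1$ is a direct sum of copies of $A_1$.

For a sheaf of ranks $(r_0,r_1,r_2)$ put $\theta=(2-q)r_0+r_1-2r_2$, so that $\delta=k\chi-\theta$. For $k>q$, a sheaf of ranks $(1,q,1)$ is semistable exactly when it lies in $\mathcal A$ and all its subobjects have $\theta\ge0$. So $\mathcal U_X$ does not depend on $k$. Write $\Theta_k$ for its theta bundle.

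There is a morphism $f:\mathcal U_X\to\mathcal U_0$ to the moduli space with level $1$ and zero weights. If $\Theta_0$ is the ample theta bundle there, then $\Theta_{k+1}=\Theta_k\otimes f^*\Theta_0$. We determine the fibre of $f$ over $y=[M\oplus A_1^q\oplus A_2]$.

Write $F^C$ and $F^1$ for the restrictions of $F$ to $C$ and $\ell_1$, modulo torsion. The construction of $X$ gives $F^1(-p)\subset\mathfrak mF\subset F$. For $b\in B$, let $F_b$ be the sheaf of triples
$$(s,s_1,s_2)\in M_b\ \oplus\ (M_b/\mathfrak mM_b)\otimes\mathcal O_{\ell_1}\ \oplus\ (M_b/M)\otimes A_2$$
such that $s_1(p)$ and $s_2(p)$ are the classes of $s$. Here we fix a trivialization of $A_2$ at $p$.

*The $F_b$ are stable and distinct.* There is a filtration $A_1^q\subset F_b'\subset F_b$ with further quotients $M$ and $A_2$. Since $F_b^C=M_b$ and $F_b^1=\mathcal O^q$, neither $M$ nor $A_1$ is a quotient of $F_b$. So every proper subobject lies in $F'_b$.

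A nonzero subobject of $F_b'$ not involving $M$ has $\theta>0$. One involving $M$ has quotient $A_1^j$ in $F_b'$. Here $j\le1$, because $(F_b')^1=\mathcal O^{q-1}\oplus A_1$. So it has $\theta=2-j>0$. Thus $F_b$ is stable. It determines the inclusion $M\subset M_b$ up to a scalar, and hence determines $b$.

*Every semistable $F$ over $y$ is some $F_b$.* Let $F'$ be the smallest subobject having $A_2$ as a factor. Its only simple quotient is $A_2$. Suppose $M$ is not a factor of $F'$. Then $F'$ is an extension of $A_2$ by some $A_1^m$, and $(F')^1$ contains $A_1^m$ with colength at most one. As $(F')^1$ has no quotient $A_1$, we get $m\le1$ and $\theta(F')<0$, a contradiction. So $M$ is a factor of $F'$, and then $\theta(F')\ge0$ forces $F'=F$.

The line bundle summands of $F^1$ are quotients of $F$ different from $A_1$, so they have degree at least $0$. They have degree at most $0$ because $F^1(-p)\subset F$. Hence $F^1=\mathcal O^q$, and $\bar F=F/F^1(-p)$ is a nonsplit extension of $A_2$ by $M$.

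It follows that $M'=\bar F^C$ contains $M$ with colength one at $p$, that $\bar F=M'\times_{M'/M}A_2$, and that $\bar F/\mathfrak m\bar F=M'/\mathfrak mM'$. Now $F$ is the fibre product of $\bar F$ and $F^1$ over their common quotient $F^1/F^1(-p)=\mathbb C^q$. By Lemma 5.1, $M'=M_b$ for some $b$, and $F\cong F_b$.

*The cohomology.* The family $(F_b)$ thus defines an injective morphism $\iota:B\to\mathcal U_X$ with image $f^{-1}(y)$. The filtration of $F_b$ shows that $\det R\Gamma(F_b)$ is trivial on $B$. By Lemma 5.1,
$$\iota^*\Theta_k=\det(M_b/\mathfrak mM_b)\otimes(M_b/M)^{-2}=\mathcal O(-1,0)\otimes\mathcal O(2,2)=\omega_B .$$
The fibre has dimension one, so $R^2f_*$ of every coherent sheaf vanishes at $y$. The map $\Theta_k\to\iota_*\omega_B$ has cokernel of finite length. Hence $(R^1f_*\Theta_k)_y$ surjects onto $H^1(B,\omega_B)=\mathbb C$.

By Serre's theorems and the Leray spectral sequence, for $m\gg0$,
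$$H^1(\mathcal U_X,\Theta_{k+m})=H^0(\mathcal U_0,R^1f_*\Theta_k\otimes\Theta_0^m)\ne0 .\qquad∎$$
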